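# Von Neumann's alternating algorithm and the X-greedy algorithm diverge in $L_p$ for every $p\neq2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1965 Stiles conjectured that von Neumann's alternating algorithm for two closed subspaces converges in every uniformly convex and uniformly smooth Banach space. We show that it can diverge in every infinite-dimensional $L_p$-space with $1<p<\infty$, $p\ne2$. We deduce that the X-greedy algorithm can diverge in each of these spaces, even when the target is the midpoint of two dictionary elements. In $L_p[0,1]$, both algorithms can fail to converge even weakly, and so can alternating Bregman projections onto two subspaces.

## 1. Introduction

All spaces are real. For a closed subspace $M$ of a uniformly convex space, $P_Mx$ denotes the point of $M$ nearest to $x$.

### The problems and what was known

**The alternating algorithm.** Let $M_+,M_-$ be closed subspaces and put $\sigma_n=(-1)^n$. The *orbit* of $x_0$ is the sequence
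$$x_n=x_{n-1}-P_{M_{\sigma_n}}x_{n-1}\qquad(n\ge1).$$
Thus $x_{2n}=((I-P_{M_+})(I-P_{M_-}))^nx_0$. Von Neumann [18] proved that in Hilbert space
$$x_n\to x_0-P_{\overline{M_++M_-}}\,x_0 .$$

Stiles [16] proved a finite-dimensional version and conjectured convergence in every uniformly convex and uniformly smooth space. Deutsch [4] proved this when $M_++M_-$ is closed, and asked whether closedness is needed. Pinkus [14] extended Deutsch's theorem to finitely many subspaces with closed sum. Bargetz and Medjic [1] obtained rates under a regularity condition. They also give the history and record Deutsch's question as open.

**The X-greedy algorithm (XGA).** A *dictionary* $\mathcal D$ is a set of unit vectors with dense span. The XGA repeatedly replaces the residual $f$ by a vector of least norm among all $f-tg$ with $t\in\mathbb R$, $g\in\mathcal D$. It *converges* if the residuals tend to $0$. The following was known.

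- It converges in Hilbert space (Jones [10]).
- It can diverge in a specially constructed smooth space (Livshits [12]).
- It converges weakly in a class of spaces that contains $\ell_p$ but not $L_p[0,1]$, $p\ne 2$ (Dilworth, Kutzarova, Shuman, Temlyakov and Wojtaszczyk [5]).
- Convergence rates hold for dictionaries that are norming sets (Berasategui, Berná and Falcó [2]).
- The related *dual* greedy algorithm converges in $L_p$ for every dictionary (Ganichev and Kalton [7]).

Convergence of the XGA in $L_p[0,1]$ is stated as an open question in [6]. Determining the spaces in which it converges for all dictionaries is one of Temlyakov's open problems [17].

### New results

Throughout, $1<p<\infty$, $p\ne2$, and $q=p/(p-1)$.

**Theorem 1.** *Let $Z$ be any infinite-dimensional $L_p$-space, for example $\ell_p$. There are closed subspaces $M_\pm\subset Z$ with dense sum and an orbit $(x_n)$ that has no norm convergent subsequence. For $Z=L_p[0,1]$ one can also arrange that $(x_{2n})$ does not converge weakly.*

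This disproves Stiles's conjecture and answers Deutsch's question.

**Theorem 2.** *In every such $Z$ there are a dictionary $\mathcal D$ and a midpoint $f$ of two elements of $\mathcal D$ with the following property. The XGA residuals of $f$ exist, are uniquely determined, and stay bounded away from $0$. If $Z$ is separable, $\mathcal D$ can be taken countable. For $Z=L_p[0,1]$ one can also arrange that the residuals do not converge weakly.*

So, among infinite-dimensional $L_p$-spaces with $1<p<\infty$, each of the two algorithms always converges if and only if $p=2$. Moreover, the XGA has no general convergence rate on the convex hull of the dictionary. Our dictionaries are specially constructed, and we make no claim about particular ones such as the Haar system.

For a closed subspace $E\subset L_q$, the *Bregman projection* $\Pi_E\xi$ is the minimizer over $\eta\in E$ of $\frac1q\|\eta\|^q-\int\eta\,|\xi|^{q-2}\xi$. Alternating Bregman projections converge weakly when the duality map is weakly sequentially continuous, as in $\ell_q$ (Reich [15]). That hypothesis cannot be dropped.

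**Theorem 3.** *Alternating Bregman projections onto two closed subspaces can fail to converge in norm in every infinite-dimensional $L_q$-space. In $L_q[0,1]$ they can fail to converge weakly.*

### The method

The starting point is the idea behind Zhang and Zhang's representer theorem for vector-valued reproducing kernel Banach spaces [19, §5.2], which builds on semi-inner products [8]: a minimal-norm interpolant is characterized by a *linear* condition on its dual element.

The vector $x-P_Mx$ is the minimal-norm interpolant of the datum $x+M\in Z/M$. Writing $J$ for the duality map, orbits are therefore exactly the sequences whose kernel $\mathcal K(n,i)=\langle Jx_n,x_i\rangle$ satisfies
$$\mathcal K(n,i)=\mathcal K(n,i-1)\qquad(n,i\ge1,\ n\equiv i \bmod 2).$$
In Hilbert space $\mathcal K$ is symmetric. This forces $\mathcal K(n,i)=\|x_{(n+i)/2}\|^2$ for such $n,i$, and hence convergence. Semi-inner-product kernels are much less rigid: they need not even be positive definite [19, §3].

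We exploit this freedom using only the linear relations, and never compute a projection. Section 3 builds "switches" that make the algorithm minimize the norm in prescribed directions during prescribed periods. Section 4 uses them to move an orbit slowly through an infinite sequence of vectors. Slow motion of this kind also underlies the Hilbert space counterexamples for convex sets [9] and for non-periodic products of projections [11, 13]. Section 5 deduces the theorems.

## 2. Preliminaries

We work in closed subspaces of $L_p$-spaces. Constants $C$, and the constants implicit in $\asymp$, depend only on $p$. Put
$$\phi(t)=|t|^{p-2}t,\qquad Jx=\phi(x),\qquad \langle Jx,y\rangle=\int\phi(x)\,y,$$
$$s=\max(2,p),\qquad \beta=\min(1,p-1)/s\le\tfrac12 .$$
On any subspace containing $x$, the functional $Jx$ is the only one with norm $\|x\|^{p-1}$ and value $\|x\|^p$ at $x$. Since $J$ is the derivative of $\frac1p\|\cdot\|^p$,
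$$x'=x-P_Mx\iff x'-x\in M\ \text{ and }\ Jx'|_M=0. \tag{1}$$

Let $D(a,b)=|a|^p-|b|^p-p\phi(b)(a-b)\ge 0$. We use the elementary estimates
$$D(a,b)\asymp(|a|+|b|)^{p-2}(a-b)^2,\qquad |\phi(a)-\phi(b)|\asymp(|a|+|b|)^{p-2}|a-b|. \tag{2}$$
Together with Hölder's inequality they give, for $\|x\|,\|y\|\le3$,
$$\|x-y\|^s\le C\int D(x,y)\le C\langle Jx-Jy,x-y\rangle,\qquad \|Jx-Jy\|\le C\|x-y\|^{\min(1,p-1)}. \tag{3}$$

Consider an orbit with $\|x_0\|\le1$, and put $\Delta_n=\|x_{n-1}\|^p-\|x_n\|^p$. By (1) and (3),
$$\Delta_n=\int D(x_{n-1},x_n),\qquad \sum_n\Delta_n\le1,\qquad \|Jx_n-Jx_{n-1}\|\le C\Delta_n^\beta. \tag{4}$$
Also $\|x_n-x_{n-1}\|\to0$. For $n\ge1$, each of $M_\pm$ is annihilated by $Jx_n$ or by $Jx_{n+1}$. Hence
$$|\langle Jx_n,g\rangle|\le C\Delta_{n+1}^\beta\|g\|\qquad(g\in M_+\cup M_-,\ n\ge1). \tag{5}$$

## 3. Switches

**Proposition 4.** *There are $\delta\in(0,1)$ and $j_*$, depending only on $p$, with the following property. Let $Y$ be a closed subspace of an $L_p$-space, and let $j_0\ge j_*$. For each $j\ge j_0$ let $\mathcal V_j$ be a nonempty set of at most $j$ unit vectors of $Y$. Suppose that the linear span of $\bigcup_j\mathcal V_j$ is dense in $Y$, and let $u_0$ belong to this span, with $\|u_0\|\le\frac12$.*

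*Then there are closed subspaces $M_\pm$ of $X=Y\oplus_p\ell_p$ with dense sum, and a vector $x_0=(u_0,z_0)$ of norm at most $1$, whose orbit $x_n=(u_n,z_n)$ satisfies*
$$u_n-u_{n-1}=\sum_{j\ge j_0}\sum_{v\in\mathcal V_j}\lambda_{j,v}(n)\,v .$$
*The series converges absolutely, and for every $j\ge j_0$ and $v\in\mathcal V_j$:*

**(a)** $\lambda_{j,v}(n)^2\le C\,2^{-j}(1+2^{-j}n)^{-2}\Delta_n$ *for* $1\le n\le2^{(1+\delta)j}$;

**(b)** $|\langle Ju_n,v\rangle|\le C\big((2^j\Delta_n)^{1/2}+\Delta_n^\beta\big)$ *for* $2\le n\le2^j$.

*Moreover, with a constant $C'$ that may depend on the data but not on $n$:*

**(c)** $|\langle Jx_n,x_1\rangle|\le C'\Delta_{n+1}^{\beta\delta/6}$ *for* $n\ge1$.

The idea is to couple $v$ to a pair of coordinates $(A+y,A-y)$. The algorithm then minimizes the norm along $v$ at a speed proportional to $A^{2-p}$. Further coordinates act as clocks that change $A$, and so turn the minimization off. This produces the decay in (a), and it is the step that requires $p\ne2$.

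### Proof

**Step 1: parameters.** Fix an integer $k$ with $k|p-2|\ge2$, and put
$$\nu=\min(1,q-1),\qquad N=k+1+\frac{2k+2}{\nu},\qquad \delta=\frac1{8p(N+k)} .$$
The function $\phi^{-1}(t)=|t|^{q-2}t$ is $\nu$-Hölder on bounded sets.

We build one finite block of coordinates for each pair $(j,v)$ with $v\in\mathcal V_j$, and suppress $(j,v)$ from the notation. Set
$$T=2^j,\quad Q=T^\delta,\quad H=QT,\quad \tau=Q^{-N},\quad \kappa=(\tau^{p-2}/T)^{1/2}.$$
Since $\delta\big(N|p-2|/2+(N+k)(p-1)\big)\le\frac14$, we have
$$\kappa\le T^{-1/4}(\tau Q^{-k})^{p-1}. \tag{6}$$

Define the profile
$$G(t)=\begin{cases}Q^{-k}+e^{-t/T},&p<2,\\[2pt] 1+Q^k(1-e^{-t/H})^k,&p>2.\end{cases}$$
Let $0\le t\le H$. If $p<2$, then $G(t)\le C(1+t/T)^{-k}$, because $1+t/T\le2Q$. If $p>2$, then $G(t)\asymp(1+t/T)^k$. In both cases, on $[0,H]$,
$$\begin{gathered}G(t)\ge Q^{-k},\qquad G(t)^{2-p}\le C(1+t/T)^{-2},\\ G(t)\asymp1\ \ (t\le T),\qquad G(t-1)\asymp G(t)\ \ (t\ge1).\end{gathered} \tag{7}$$

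Expand
$$G(t)=\alpha_0+\sum_{r=1}^{k'}\alpha_r\rho_r^{\,t},$$
where $k'=1$ if $p<2$ and $k'=k$ if $p>2$. Then $|\alpha_r|\le CQ^k$ and $e^{-k/T}\le\rho_r\le e^{-1/H}$. For $1\le r\le k'$ put
$$\eta_r=\tau Q\alpha_r,\qquad \theta_r=\Big(\frac{1-\rho_r}{1+\rho_r}\Big)^{1/q},$$
and put $\theta_0=\tau Q^{-k-1}/H$. The choices of $N$ and $\delta$ give
$$|\eta_r|^\nu\le CQ^{-2k-2}\ \ (r\ge1),\qquad C^{-1}T^{-2}\le\theta_r\le CT^{-1/q}\ \ (r\ge0). \tag{8}$$

**Step 2: the subspaces.** Each block is a copy of $\ell_p^{2k'+3}$, whose vectors we write as
$$(A+y,\ A-y,\ a_1,\dots,a_{k'},\ b_0,\dots,b_{k'})=A\mathbf A+y\mathbf y+\sum_r a_r\mathbf a_r+\sum_r b_r\mathbf b_r .$$
The functionals $A,y,a_r,b_r$ have norm at most $1$. We identify the $\ell_p$-sum of all the blocks with $\ell_p$.

Let $F$ be the closed span of all the vectors $\mathbf y,\mathbf b_r$. Let $S$ be the closed span of $Y$ and all the vectors $\mathbf A,\mathbf a_r$. Then $X=F\oplus S$. Define $B:F\to S$ on each block by
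$$B\mathbf y=\kappa v,\qquad B\mathbf b_0=\theta_0\mathbf A,\qquad B\mathbf b_r=\theta_r(\mathbf a_r+\eta_r\mathbf A)\quad(r\ge1).$$
By (6), (8) and $\#\mathcal V_j\le j$, the norms of all these images have sum at most $C$. So $B$ is given by an absolutely convergent series, and $\|B\|\le C$. Put
$$M_\pm=\{f\pm Bf: f\in F\}.$$
These subspaces are closed. Their sum is $F+B(F)$, which contains every $v$, $\mathbf A$ and $\mathbf a_r$. Hence the sum is dense.

In each block, give $x_0$ the coordinates
$$A(0)=\tau G(0),\quad y(0)=b_0(0)=0,\quad a_r(0)=Q^{-1},\quad b_r(0)=-\theta_r^{q-1}Q^{-1}\quad(r\ge1).$$
This block has norm at most $C2^{-\delta j}$. For $j_*$ large we therefore have $\|z_0\|\le\frac12$, so the whole orbit lies in the unit ball.

Write $A(n),y(n),a_r(n),b_r(n)$ for the coordinates of $x_n$. For $n\ge 1$, the condition $x_n-x_{n-1}\in M_{\sigma_n}$ gives the series for $u_n-u_{n-1}$, together with
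$$\lambda_{j,v}(n)=\sigma_n\kappa\,\big(y(n)-y(n-1)\big), \tag{9}$$
$$a_r(n)-a_r(n-1)=\sigma_n\theta_r\big(b_r(n)-b_r(n-1)\big)\qquad(r\ge1), \tag{10}$$
$$A(n)-A(n-1)=\sum_{r\ge1}\eta_r\big(a_r(n)-a_r(n-1)\big)+\sigma_n\theta_0\big(b_0(n)-b_0(n-1)\big). \tag{11}$$
The condition that $Jx_n$ annihilates $M_{\sigma_n}$ gives
$$\phi(b_r(n))=-\sigma_n\theta_r\big(\phi(a_r(n))+\eta_r\langle Jx_n,\mathbf A\rangle\big)\qquad(r\ge1), \tag{12}$$
$$\phi(A(n)+y(n))-\phi(A(n)-y(n))=-\sigma_n\kappa\langle Ju_n,v\rangle. \tag{13}$$

**Step 3: the clocks.** Fix $r\ge1$. Since $|\langle Jx_n,\mathbf A\rangle|\le2$, relations (12) and (8) give
$$b_r(n)=-\sigma_n\theta_r^{q-1}\big(a_r(n)+\zeta_n\big),\qquad|\zeta_n|\le CQ^{-2k-2}.$$
This also holds for $n=0$, with $\zeta_0=0$. Substituting in (10), we get
$$a_r(n)-a_r(n-1)=-\theta_r^q\big(a_r(n)+a_r(n-1)+\zeta_n+\zeta_{n-1}\big).$$
By the definition of $\theta_r$, this says
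$$a_r(n)=\rho_ra_r(n-1)-(1-\rho_r)\frac{\zeta_n+\zeta_{n-1}}2 .$$
By induction, $|a_r(n)-Q^{-1}\rho_r^n|\le\sup_i|\zeta_i|\le CQ^{-2k-2}$ for all $n$.

Summing (11), we obtain for $0\le n\le H$
$$|A(n)-\tau G(n)|\le CQ^{-2k-2}\sum_{r\ge1}|\eta_r|+2\theta_0H\le C\tau Q^{-k-1}.$$
By (7), the right side is at most $\frac12\tau G(n)$ if $j_*$ is large.

For $A>0$, the function $y\mapsto\phi(A+y)-\phi(A-y)$ is odd and increasing. Its value at $A/2$ is $\big((3/2)^{p-1}-(1/2)^{p-1}\big)A^{p-1}$. We have $A(n)\ge\frac12\tau Q^{-k}$ and $|\langle Ju_n,v\rangle|\le1$. So (13) and (6) imply $|y(n)|\le A(n)/2$ for $n\le H$, if $j_*$ is large. Consequently
$$A(n)\pm y(n)\asymp\tau G(n)\qquad(0\le n\le H). \tag{14}$$
This step used nothing about the rest of the system except $\|x_n\|\le1$. In particular, $j_*$ depends only on $p$.

**Step 4: proof of (a) and (b).** Let $1\le n\le H$, and let $w(n)$ be either of the coordinates $A(n)\pm y(n)$. By (4), $D(w(n-1),w(n))\le\Delta_n$. So (2), (7) and (14) give
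$$|w(n)-w(n-1)|^2\le C(\tau G(n))^{2-p}\Delta_n,$$
$$|\phi(w(n))-\phi(w(n-1))|^2\le C(\tau G(n))^{p-2}\Delta_n .$$
The first inequality and (9) give $\lambda_{j,v}(n)^2\le CT^{-1}G(n)^{2-p}\Delta_n$. Now (a) follows from (7).

For $2\le n\le T$, subtract (13) at time $n-1$ from (13) at time $n$. Since $\sigma_{n-1}=-\sigma_n$, the second inequality gives
$$|\langle Ju_n+Ju_{n-1},v\rangle|^2\le C\kappa^{-2}\tau^{p-2}\Delta_n=CT\Delta_n .$$
By (4), $\|Ju_n-Ju_{n-1}\|\le C\Delta_n^\beta$. Together these prove (b).

**Step 5: proof of (c).** Applying (5) to $f\pm Bf$ gives
$$|\langle Jx_n,f\rangle|+|\langle Jx_n,Bf\rangle|\le C\Delta_{n+1}^\beta\|f\|\qquad(f\in F).$$
By the lower bound for $\theta_r$ in (8), each block of $z_0$ has the form $f+Bf'$ with $f,f'\in F$ and $\|f\|+\|f'\|\le CT^2$. The pairing of this block with $Jx_n$ is therefore at most, in absolute value,
$$C\min\big(T^{-\delta},T^2\Delta_{n+1}^\beta\big)\le C\,(T^{-\delta})^{1-\delta/6}\big(T^2\Delta_{n+1}^\beta\big)^{\delta/6}\le CT^{-\delta/2}\Delta_{n+1}^{\beta\delta/6}.$$
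These bounds can be summed over all blocks. Finally, $x_1=z_0+u_0+(x_1-x_0)$, where $u_0\in B(F)$ and $x_1-x_0\in M_-$. The last two vectors contribute at most a constant times $\Delta_{n+1}^\beta$. This proves (c). ∎

## 4. Steering an orbit

**Theorem 5.** *Let $(w_m)_{m\ge1}$ be unit vectors in an $L_p$-space such that*
$$\langle Jw_m,w_i\rangle=0\qquad(i<m), \tag{15}$$
*and let $Y$ be their closed span. Then there are closed subspaces $M_\pm\subset Y\oplus_p\ell_p$ with dense sum, an orbit $x_n=(u_n,z_n)$ in the unit ball, a number $c>0$, and integers $t_m\to\infty$ such that*
$$\|u_{t_m}-cw_m\|\to0 .$$
*In particular, $\|x_n\|\ge c$ for all $n$. The orbit also satisfies Proposition 4(c).*

### Proof

**Step 1: a slow path of functionals.** Let $Y_m=\operatorname{span}(w_1,\dots,w_m)$. By (15), $\dim Y_m=m$. Put
$$R_m=\lceil e^{\sqrt m}\rceil,\qquad L_m=R_1+\dots+R_{m-1},\qquad I_m=\{L_m,\dots,L_{m+1}-1\}.$$
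Since $R_{m+1}/R_m\to1$, we also have $L_{m+1}/L_m\to1$. Take $m_0\ge3$ so large that $j_0:=L_{m_0}\ge j_*$ and
$$L_{m+1}\le(1+\delta)L_{m-1}\qquad(m\ge m_0). \tag{16}$$
We will impose one more lower bound on $m_0$. No constant $C$ below depends on $m_0$. From now on $m\ge m_0$ and $j,l\ge j_0$.

For $0\le t\le1$, the functional $(1-t)Jw_m+tJw_{m+1}\in Y^*$ has norm at most $1$ and vanishes on $Y_{m-1}$. Testing it on $w_m$ and $w_{m+1}$ shows that its restriction to $Y_{m+1}$ has norm at least $\max(1-t,2t-1)\ge\frac13$.

For $L_m\le l\le L_{m+1}$, take $t=(l-L_m)/R_m$. Let $\xi_l$ be this functional divided by the norm of its restriction to $Y_{m+1}$. Let $\omega_l$ be the unique unit vector of $Y_{m+1}$ with $\langle\xi_l,\omega_l\rangle=1$. The definitions agree at common endpoints, where $\xi_{L_m}=Jw_m$ and $\omega_{L_m}=w_m$.

We have $\|\xi_l\|\le3$, and $J\omega_l=\xi_l$ on $Y_{m+1}$. For $L_m\le l,l'\le L_{m+1}$,
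$$\|\xi_l-\xi_{l'}\|\le C\frac{|l-l'|}{R_m},\qquad \|\omega_l-\omega_{l'}\|^s\le C\frac{|l-l'|}{R_m}. \tag{17}$$
The first bound follows from the definition. The second follows from the first and (3).

For $l\in I_m$, put $V_l=Y_{m+1}\cap\ker\xi_l$. This space has dimension $m\le l$ and contains $Y_{m-1}$. Let $\mathcal V_l$ be an Auerbach basis of $V_l$, that is, a basis of unit vectors whose coordinate functionals have norm $1$. The span of all the $\mathcal V_l$ is $\bigcup_mY_m$. Apply Proposition 4 with $u_0=\frac12w_{m_0}$.

**Step 2: good times.** Choose $n_l\in(2^{l-1},2^l]$ that minimizes $\Delta_n$ on this range. Put
$$U_l=u_{n_l},\qquad d_l=\sum_{2^{l-1}<n\le2^{l+1}}\Delta_n .$$
Then $d_l\le1$, $\sum_l d_l\le2$ and $2^l\Delta_{n_l}\le2d_l$. By (b),
$$|\langle JU_l,v\rangle|\le Cd_l^\beta\qquad(v\in\mathcal V_l). \tag{18}$$
Note that $2^{-j}(1+2^{-j}n)^{-2}\le\min(2^{-j},2^jn^{-2})$. So (a) and the Cauchy–Schwarz inequality give, for $v\in\mathcal V_j$,
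$$\sum_{n\le2^l}|\lambda_{j,v}(n)|\le C2^{-(j-l)/2}\qquad\text{if } j\ge l, \tag{19}$$
$$\sum_{n_l<n\le n_{l+1}}|\lambda_{j,v}(n)|\le C2^{-|j-l|/2}d_l^{1/2}\qquad\text{if } l+1\le(1+\delta)j. \tag{20}$$

For $l\in I_m$ define
$$\mu_l=\langle\xi_l,U_l\rangle,\qquad h_l=U_l-\mu_l\omega_l,\qquad \varepsilon_l=d_l+2^{\,l-L_{m+1}}.$$
Then $|\mu_l|\le3$ and $\sum_{l\in I_m}\varepsilon_l\le3$.

**Step 3: $U_l$ is close to the line through $\omega_l$.** Put $\gamma=\beta/s$. We claim that
$$\|h_l\|\le Cm\,\varepsilon_l^\gamma\qquad(l\in I_m). \tag{21}$$

The space $Y_{m+1}$ contains $u_0$ and every $\mathcal V_j$ with $j<L_{m+1}$. For $j\ge L_{m+1}$ we have $\#\mathcal V_j\le m+1+j-L_{m+1}$. So (19) gives a decomposition
$$U_l=\bar U+g,\qquad \bar U\in Y_{m+1},\qquad \|g\|\le Cm\,2^{(l-L_{m+1})/2}\le Cm\,\varepsilon_l^{1/2}.$$
Thus $h_l=\bar h+g'$, where
$$\bar h=\bar U-\langle\xi_l,\bar U\rangle\omega_l\in V_l,\qquad g'=g-\langle\xi_l,g\rangle\omega_l .$$
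Here $\|g'\|\le4\|g\|$ and $\|\bar h\|\le Cm$.

The functional $J(\mu_l\omega_l)=\phi(\mu_l)J\omega_l$ vanishes on $V_l$. Expanding $\bar h$ in the Auerbach basis and using (18) gives $|\langle JU_l,\bar h\rangle|\le Cm^2d_l^\beta$. By (3),
$$\|h_l\|^s\le C\big\langle JU_l-J(\mu_l\omega_l),\ \bar h+g'\big\rangle\le C\big(m^2d_l^\beta+m\varepsilon_l^{1/2}\big)\le Cm^2\varepsilon_l^\beta .$$
Since $s\ge2$, this proves (21).

**Step 4: $\mu_l$ has a positive limit.** For $l\in I_m$ write
$$\mu_{l+1}-\mu_l=\mu_l\langle\xi_{l+1}-\xi_l,\omega_l\rangle+\langle\xi_{l+1}-\xi_l,h_l\rangle+\langle\xi_{l+1},U_{l+1}-U_l\rangle .$$

*First term.* Both $\xi_l$ and $\xi_{l+1}$ have norm $1$ on $Y_{m+1}$, attained at $\omega_l$ and $\omega_{l+1}$ respectively. Hence, by (17),
$$0\le\langle\xi_l-\xi_{l+1},\omega_l\rangle\le\langle\xi_l-\xi_{l+1},\omega_l-\omega_{l+1}\rangle\le CR_m^{-1-1/s}.$$

*Second term.* By (17) and (21), its absolute value is at most $CmR_m^{-1}\varepsilon_l^\gamma$.

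*Third term.* Expand $U_{l+1}-U_l$ by Proposition 4. If $j<L_{m-1}$, then $\mathcal V_j\subset Y_{m-1}\subset\ker\xi_{l+1}$, so these indices contribute nothing. If $j\ge L_{m-1}$, then (16) shows that (20) applies. For such $j$ and $v\in\mathcal V_j$, (17) gives
$$|\langle\xi_{l+1},v\rangle|=|\langle\xi_{l+1}-\xi_j,v\rangle|\le C\,\frac{|j-l|+1}{R_{m-1}} .$$
Since $\#\mathcal V_j\le m+|j-l|$, the third term has absolute value at most
$$\frac{Cd_l^{1/2}}{R_{m-1}}\sum_j(m+|j-l|)(|j-l|+1)2^{-|j-l|/2}\le CmR_m^{-1}\varepsilon_l^\gamma .$$

Hölder's inequality gives $\sum_{l\in I_m}\varepsilon_l^\gamma\le3R_m^{1-\gamma}$. Adding the three bounds over $I_m$ yields
$$\sum_{l\in I_m}|\mu_{l+1}-\mu_l|\le CmR_m^{-\gamma}.$$
Also $\langle\xi_{j_0},u_0\rangle=\frac12$. The argument for the third term, with (19) in place of (20), gives
$$|\mu_{j_0}-\tfrac12|=|\langle\xi_{j_0},U_{j_0}-u_0\rangle|\le Cm_0/R_{m_0}.$$
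The series $\sum_m mR_m^{-\gamma}$ converges. So if $m_0$ is large enough, $\mu_l$ converges to some $c\ge\frac14$.

**Step 5: conclusion.** Among the first $\lceil\sqrt{R_m}\,\rceil$ elements of $I_m$, choose $l$ with $\varepsilon_l\le3R_m^{-1/2}$, and put $t_m=n_l$. By (21) and (17),
$$\|u_{t_m}-cw_m\|\le CmR_m^{-\gamma/2}+CR_m^{-1/(2s)}+|\mu_l-c|\to0 .$$
Since $\|x_n\|$ is nonincreasing, $\|x_n\|\ge c$ for all $n$. ∎

## 5. Proofs of the main theorems

### Three examples

We apply Theorem 5 to three systems satisfying (15).

**Example I.** Let $(w_m)$ be the unit vector basis of $\ell_p$. We obtain two subspaces of $\ell_p\oplus_p\ell_p=\ell_p$ with dense sum and an orbit bounded away from $0$.

**Example II.** Let $\chi$ be the $1$-periodic function equal to $2^{q-1}$ on $[0,\frac13)$ and to $-1$ on $[\frac13,1)$, then normalized in $L_p[0,1]$. We have $\int_0^1\phi(\chi)=0$, while $\int_0^1\chi\ne0$ because $q\ne2$.

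Let $E_i$ be the space of functions constant on the triadic intervals of length $3^{-i}$. Put $w_1=1$. Suppose that $w_1,\dots,w_{3^i}$ span $E_i$, and put
$$w_{3^i+1}(t)=(-1)^i\chi(3^it).$$
This function lies in $E_{i+1}$, and $Jw_{3^i+1}$ annihilates $E_i$. For $3^i+1<m\le3^{i+1}$, choose $g\in E_{i+1}\setminus Y_{m-1}$ and let $w_m$ be the normalization of $g-P_{Y_{m-1}}g$.

By (1), this system satisfies (15). Its closed span is $L_p[0,1]$. We obtain two subspaces of $L_p[0,1]\oplus_p\ell_p$ with dense sum and an orbit for which $\int_0^1u_n$ has the two distinct cluster points $\pm c\int_0^1\chi$.

**Example III.** Let $\psi$ be the $1$-periodic function equal to $2$ on $[0,\frac13)$ and to $-1$ on $[\frac13,1)$, then normalized in $L_p[0,1]$. The functions $w_m(t)=(-1)^m\psi(3^mt)$ are independent and have mean zero, so they satisfy (15). Since $p\ne2$, we have $\int_0^1\phi(\psi)\ne0$. By continuity of $J$, the sequence $\int_0^1\phi(u_n)$ has the two distinct cluster points $\pm c^{p-1}\int_0^1\phi(\psi)$.

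### Changing the ambient space

**Lemma 6.** *Let $X$ be the range of a linear projection $\pi$ of norm $1$ on an $L_p$-space $Z$. Let $M_\pm\subset X$ be closed subspaces whose sum is dense in $X$. Then the closed subspaces $\pi^{-1}(M_\pm)=M_\pm+\ker\pi$ have dense sum in $Z$. Every orbit in $X$ for $M_\pm$ is also an orbit for $\pi^{-1}(M_\pm)$.*

*Proof.* Density is clear. For $x\in X$, the functional $Jx\circ\pi$ has norm $\|x\|^{p-1}$ and value $\|x\|^p$ at $x$, so it equals $Jx$. Thus $Jx$ annihilates $\ker\pi$, and (1) applies. ∎

We use the lemma in two standard situations.

1. Every infinite-dimensional $L_p$-space contains disjointly supported unit vectors $e_1,e_2,\dots$. Their closed span is isometric to $\ell_p$ and is the range of the norm-one projection $z\mapsto\sum_i\langle Je_i,z\rangle e_i$.

2. If $\Omega$ is $\sigma$-finite and $L_p(\Omega)\neq\{0\}$ is separable, then $L_p(\Omega\times[0,1])$ is isometric to $L_p[0,1]$. Averaging in the second variable is a norm-one projection onto $L_p(\Omega)$.

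### Proof of Theorem 1

Use Lemma 6 to transfer Example I to $Z$, or Example II if $Z=L_p[0,1]$. By (5) and density of the sum, $Jx_n\to0$ weakly. A norm cluster point $x$ of the orbit would satisfy both $Jx=0$ and $\|x\|\ge c$, which is impossible.

In Example II the orbit does not converge weakly. Since $\|x_n-x_{n-1}\|\to0$, neither does $(x_{2n})$. ∎

### Proof of Theorem 2

After its first step, the XGA for the union of the unit spheres of two subspaces is the alternating algorithm. See Borodin and Kopecká [3] for this connection in Hilbert space. So Theorem 1 already gives divergence. To make the target a midpoint of two dictionary elements, we raise the kernel of the orbit to a power.

Take the orbit $(x_n)$ of Example I, or of Example II if $Z=L_p[0,1]$. It lies in $L_p(\Omega)$, where $\Omega=\mathbb N$ or $\Omega=[0,1]\sqcup\mathbb N$. We have $\Delta_{n+1}>0$ for all $n\ge1$, since otherwise (5) and density would give $x_n=0$.

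Choose an odd integer $K$ with $Kq\beta\delta/6\ge1$, and put
$$f_n=x_n^{\otimes K}\in L_p(\Omega^K).$$
Let $\widetilde M_\pm$ be the closed span of the elementary tensors with at least one factor in $M_\pm$. These two subspaces have dense sum. Telescoping shows that $f_n-f_{n-1}\in\widetilde M_{\sigma_n}$, and $Jf_n=(Jx_n)^{\otimes K}$ annihilates $\widetilde M_{\sigma_n}$. So $(f_n)$ is an orbit, by (1). Moreover $\|f_n\|\ge c^K$, and for $n\ge1$,
$$\|f_n\|^p-\|f_{n+1}\|^p\ge c^{p(K-1)}\Delta_{n+1}>0 .$$
By Proposition 4(c),
$$|\langle Jf_n,f_1\rangle|^q=|\langle Jx_n,x_1\rangle|^{Kq}\le (C')^{Kq}\Delta_{n+1}.$$
We can therefore fix $\eta>0$ such that
$$(p-1)\,|\eta\langle Jf_n,f_1\rangle|^q<\|f_n\|^p-\|f_{n+1}\|^p\qquad\text{for all } n\ge1 .$$

In $W=L_p(\Omega^K)\oplus_p\mathbb R$, identify $f_n$ with $(f_n,0)$ and put $g_\pm=(\eta f_1,\pm1)$. Convexity and Young's inequality give, for all $t\in\mathbb R$ and $n\ge1$,
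$$\begin{aligned}\|f_n-tg_\pm\|^p&\ge\|f_n\|^p-pt\eta\langle Jf_n,f_1\rangle+|t|^p\\&\ge\|f_n\|^p-(p-1)|\eta\langle Jf_n,f_1\rangle|^q>\|f_{n+1}\|^p .\end{aligned} \tag{22}$$

By the two situations listed after Lemma 6, we may regard $W$ as the range of a norm-one projection $\pi$ on $Z$. Put $M'_\pm=\widetilde M_\pm+\ker\pi$. As in the proof of Lemma 6, $(f_n)$ is an orbit for $M'_\pm$. Let $\mathcal D$ consist of

- the two vectors $g_\pm/\|g_\pm\|$;
- the normalized increments $(f_n-f_{n+1})/\|f_n-f_{n+1}\|$ for $n\ge1$;
- dense subsets of the unit spheres of $M'_+$ and $M'_-$, chosen countable if $Z$ is separable.

The span of $\mathcal D$ is dense in $Z$. Consider a greedy step from $f_n$, with $n\ge1$.

- A move in $M'_{\sigma_n}$ cannot reduce the norm, because $Jf_n$ annihilates this subspace.
- Among moves in $M'_{\sigma_{n+1}}$, the unique best result is $f_{n+1}$. It has smaller norm than $f_n$, and the dictionary contains its direction.
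- A move along $g_\pm$ gives a larger norm than $\|f_{n+1}\|$, by (22).

So the XGA residuals of $f_1$ are exactly $f_2,f_3,\dots$, and their norms are at least $c^K$. The algorithm is homogeneous, and the midpoint of the two vectors $g_\pm/\|g_\pm\|$ is a positive multiple of $f_1$. This proves the norm statement.

In Example II, $\int_{[0,1]^K}f_n=\big(\int_0^1u_n\big)^K$. This sequence has two distinct cluster points because $K$ is odd. Hence the residuals do not converge weakly. ∎

### Proof of Theorem 3

Let $M$ be a closed subspace of an $L_p$-space, and let $M^\perp\subset L_q$ be its annihilator. By the first-order condition, $\eta=\Pi_{M^\perp}\xi$ if and only if $\eta\in M^\perp$ and $J^{-1}\eta-J^{-1}\xi\in M$. Comparing with (1) gives the known identity (see [1])
$$\Pi_{M^\perp}Jx=J(x-P_Mx).$$
So for any orbit, $(Jx_n)$ is a sequence of alternating Bregman projections onto $M_-^\perp$ and $M_+^\perp$. Since $J^{-1}$ is norm continuous, Theorem 1 gives the first assertion.

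For the second, embed the space $Y\oplus_p\ell_p$ of Example III in $L_p[0,\infty)$. Place $Y$ on $[0,1]$, and represent $\ell_p$ by step functions on $[1,\infty)$. The orbit is unchanged, and $\int_0^1Jx_n=\int_0^1\phi(u_n)$ has two distinct cluster points. Thus $(Jx_n)$ does not converge weakly in $L_q[0,\infty)$, which is isometric to $L_q[0,1]$. ∎
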